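\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{lemma-definition}{Lemma-Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\p}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\two}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\newcommand{\sr}{\two{s_1\ldots s_m}{r_1\ldots r_m}}

\begin{document}

\title{A single recursion for symmetric solutions to the
dispersionless 2D Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Natanzon--Zabrodin theorem on the Taylor
expansion of symmetric solutions to the dispersionless 2D Toda hierarchy.
The Taylor coefficients obey one recursion over set partitions, with
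explicit integer weights. It replaces the four successive families of
constants in the original proof and produces the same universal
polynomials. We also obtain two recursions for the genus 0 double Hurwitz
numbers, one of them free of subtractions.
\end{abstract}

\tableofcontents

\section{Introduction}

The dispersionless limit of the 2D Toda lattice (2DTL) hierarchy goes back
to Takasaki and Takebe \cite{TT91,TT95}. In the Hirota form, the unknown is
a function $F$ of $t_0$, ${\bf t}=\{t_1,t_2,\ldots\}$ and
$\bar{\bf t}=\{\bar t_1,\bar t_2,\ldots\}$, and the equations are
\begin{gather}
(z-\xi)\,e^{D(z)D(\xi)F}=z\,e^{-\p_0D(z)F}-\xi\,e^{-\p_0D(\xi)F},
\label{eq1}\\
(\bar z-\bar\xi)\,e^{\bar D(\bar z)\bar D(\bar\xi)F}
=\bar z\,e^{-\p_0\bar D(\bar z)F}-\bar\xi\,e^{-\p_0\bar D(\bar\xi)F},
\label{eq2}\\
1-e^{-D(z)\bar D(\bar\xi)F}
=(z\bar\xi)^{-1}\,e^{\p_0(\p_0+D(z)+\bar D(\bar\xi))F}.
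\label{eq3}
\end{gather}
Here $\p_k=\p/\p t_k$, $\bar\p_k=\p/\p\bar t_k$ and
$$
D(z)=\sum_{k\geq1}\frac{z^{-k}}{k}\,\p_k,\qquad
\bar D(\bar z)=\sum_{k\geq1}\frac{\bar z^{-k}}{k}\,\bar\p_k .
$$
We write $g|_{t_0}$ for the value of $g$ at ${\bf t}=\bar{\bf t}=0$.
A solution is {\it symmetric} if $\p_kF|_{t_0}$ and $\bar\p_kF|_{t_0}$
vanish for every $k\geq1$. Natanzon and Zabrodin \cite[Theorem 2.1]{NZ}
proved that the Taylor coefficients of such a solution are universal
differential polynomials in $f=\exp(\p_0^2F|_{t_0})$, and gave a procedure
for computing them. They applied this result to Hurwitz numbers and to
conformal maps.

Their proof follows the method of Natanzon \cite{N}. One first expresses
every derivative $\p_{i_1}\ldots\p_{i_k}F$ of an arbitrary solution through
the functions $\p_0^l\p_sF$. One then computes the Taylor coefficients of a
symmetric solution in which one of the two sets of times occurs once, and
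substitutes them into these expressions. This takes five lemmas and four
families of constants, $P_{ij}$, $T_{ij}$, $T_{i_1\ldots i_k}$ and
$\tilde N$, each built from the preceding ones. We know of no shorter proof
in the literature.

A similar description of solutions to the KP hierarchy is given in
\cite{NZKP}. Its first family of constants was studied in \cite{APSZ},
where it is written as an alternating sum over the vertices of a cube.
Closed formulas for correlation functions of hypergeometric tau-functions
were found in \cite{BDKS}. They start from a given tau-function, so to
apply them to an arbitrary symmetric solution one would still have to show
that $f$ determines its Taylor coefficients.

In Section 2 we prove the theorem without finding the higher derivatives of
a general solution. We differentiate (\ref{eq1}) in the barred and unbarred
times together and set ${\bf t}=\bar{\bf t}=0$ at once. What remains is a
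recursion among the Taylor coefficients themselves. Among any three times
$t_k,\bar t_k$ ($k\geq1$), two belong to the same set, so this recursion
and its mirror image reach every coefficient of order at least three.
Section 2.1 contains the whole proof, including the construction of the
constants. In Section 2.2 we check that the longer definition in \cite{NZ}
describes the same polynomials, so that the theorem follows in exactly its
original form.

Some ingredients are not new. The starting point, that (\ref{eq1}) makes
$\p_i\p_jF$ a polynomial in the $\p_0\p_pF$, is taken from \cite{N,NZ}.
Up to normalization these polynomials are Grunsky coefficients (see
\cite{Teo}). We compute them by the expansion customary for Faber
polynomials, and the answer is an analogue of the alternating sum in
\cite{APSZ}. Our evaluation of $\p_i\bar\p_jF|_{t_0}$ is that of
\cite[Lemma 2.1]{NZ}. Both steps are proved below.

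In Section 3 we specialize to double Hurwitz numbers of genus 0. That the
Toda equations yield recursions for these numbers was shown by Okounkov
\cite{O}; a recursion of geometric origin is given in \cite{KLZ}. As noted
in \cite{NZ}, positivity is not visible from the universal constants, whose
signs vary. Our argument, applied to (\ref{eq3}), gives a recursion with
positive terms only.

\section{Formal symmetric solutions}

For a Young diagram $\Delta=[\mu_1,\ldots,\mu_\ell]$ we use the notation
$$
\ell(\Delta)=\ell,\quad |\Delta|=\sum_a\mu_a,\quad
\rho(\Delta)=\prod_a\mu_a,\quad \sigma(\Delta)=\prod_{i\geq1}m_i!,\quad
t_\Delta=\prod_a t_{\mu_a},
$$
where $m_i$ is the number of rows of length $i$. A {\it formal solution} is
a power series in ${\bf t},\bar{\bf t}$, with coefficients smooth in $t_0$,
that satisfies (\ref{eq1})--(\ref{eq3}).

We label the barred times by negative integers, putting $\nabla_k=\p_k/k$
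and $\nabla_{-k}=\bar\p_k/k$ for $k\geq1$. For a sequence
$A=(a_1,\ldots,a_n)$ of non-zero integers let
$$
\nabla_A=\nabla_{a_1}\ldots\nabla_{a_n},\qquad
\br{A}=\nabla_AF\big|_{t_0},\qquad q(A)=a_1+\ldots+a_n .
$$
In this notation Taylor's formula is
\begin{equation}\label{taylor}
F=\sum_{\Delta,\bar\Delta}\kappa(\Delta,\bar\Delta)\,
\br{\Delta,-\bar\Delta}\,t_\Delta\bar t_{\bar\Delta},\qquad
\kappa(\Delta,\bar\Delta)=
\frac{\rho(\Delta)\rho(\bar\Delta)}{\sigma(\Delta)\sigma(\bar\Delta)} .
\end{equation}
A {\it partition} of $A$ is a splitting of $A$ into an unordered collection
$\{B_1,\ldots,B_m\}$ of non-empty subsequences, called blocks. Equal
entries in different positions count as different elements.

\subsection{The recursion and the Taylor expansion}

\begin{lemma-definition}\label{ld}
Let $U(z)=\sum_{p\geq1}u_pz^{-p}$, where the $u_p$ are independent
variables. For $i,j\geq1$ the coefficient of $z^{-i}\xi^{-j}$ in
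\begin{equation}\label{log}
\log\frac{z\,e^{-U(z)}-\xi\,e^{-U(\xi)}}{z-\xi}
\end{equation}
is the polynomial
$$
Q_{ij}(u)=\sum_{m\geq1}\frac1{m!}\sum_{p_1+\ldots+p_m=i+j}
c_i(p_1,\ldots,p_m)\,u_{p_1}\ldots u_{p_m},
$$
where
\begin{equation}\label{c}
c_i(p_1,\ldots,p_m)=
\sum_{\substack{S\subseteq\{1,\ldots,m\}\\ p_S<i}}
(-1)^{\#S}\,(p_S-i)^{m-1},\qquad p_S=\sum_{a\in S}p_a .
\end{equation}
\end{lemma-definition}

\begin{proof}
Expand in powers of $z^{-1}$, with Laurent series in $\xi^{-1}$ as
coefficients. Then (\ref{log}) equals
$$
-U(z)+\log\frac{1-(\xi/z)\,e^{U(z)-U(\xi)}}{1-\xi/z}
=-U(z)+\sum_{k,m\geq1}\frac{(-k)^{m-1}}{m!}\,
\frac{\xi^k}{z^k}\,\bigl(U(\xi)-U(z)\bigr)^m .
$$
Let $S$ be the set of factors of the $m$-th power in which $-U(z)$ is
chosen. To obtain $u_{p_1}\ldots u_{p_m}z^{-i}\xi^{-j}$ we need $k=i-p_S$
and $p_1+\ldots+p_m=i+j$.
\end{proof}

Thus equation (\ref{eq1}) gives
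\begin{equation}\label{second}
\nabla_i\nabla_jF=Q_{ij}(u),\qquad u_p=\p_0\nabla_pF,\qquad i,j\geq1 .
\end{equation}
Now let $F$ be a symmetric formal solution and $f=\exp(\p_0^2F|_{t_0})$.
Exchanging ${\bf t}$ and $\bar{\bf t}$ gives a symmetric solution with the
same $f$. Hence each relation proved below has a mirror image, in which all
entries of all brackets change sign.

\begin{lemma}\label{main}
We have $\br{A}=0$ whenever $q(A)\neq0$, and $\br{i,-i}=f^i/i$ for
$i\geq1$. If $i,j\geq1$ and $i+j+q(A)=0$, then
\begin{equation}\label{rec}
\br{i,j,A}=\sum_{\{B_1,\ldots,B_m\}}c_i(p_1,\ldots,p_m)
\prod_{a=1}^m\p_0\br{p_a,B_a},\qquad p_a=-q(B_a),
\end{equation}
where the sum runs over the partitions of $A$ with all $p_a>0$.
\end{lemma}

\begin{proof}
Since $F$ is symmetric, (\ref{eq3}) gives
$D(z)\bar D(\bar\xi)F|_{t_0}=-\log\bigl(1-f/(z\bar\xi)\bigr)$, that is,
$\br{i,-j}=\delta_{ij}f^i/i$.

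Next take any sequence $A$, apply $\nabla_A$ to (\ref{second}) and set
${\bf t}=\bar{\bf t}=0$. The Leibniz rule distributes the entries of $A$
among the factors of $u_{p_1}\ldots u_{p_m}$. A factor that receives no
entry vanishes, because $u_p|_{t_0}=0$. Each partition of $A$ into $m$
blocks arises in $m!$ orders, and $c_i$ is symmetric in its arguments.
Therefore
\begin{equation}\label{leibniz}
\br{i,j,A}=\sum_{\{B_1,\ldots,B_m\}}\ \sum_{p_1+\ldots+p_m=i+j}
c_i(p_1,\ldots,p_m)\prod_{a=1}^m\p_0\br{p_a,B_a},
\end{equation}
where the $p_a$ are positive and the sum is zero if $A$ is empty.

We prove the vanishing statement by induction on the number of entries. For
one entry it is the definition of a symmetric solution, and for two entries
of opposite signs it was shown above. In every other case two entries have
the same sign, so (\ref{leibniz}) or its mirror image applies. The brackets
on the right of (\ref{leibniz}) are shorter than the one on the left, so a
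non-zero term has $p_a=-q(B_a)$ for all $a$. Adding these equalities gives
$i+j+q(A)=0$. This completes the induction and also reduces
(\ref{leibniz}) to (\ref{rec}).
\end{proof}

Every block in (\ref{rec}) contains a negative entry. If $A$ has only one
such entry, then $m=1$, and since $c_i(i+j)=1$ we get
$\br{i,j,A}=\p_0\br{i+j,A}$. By iteration and mirror symmetry,
\begin{equation}\label{onerow}
\br{j_1,\ldots,j_n,-d}=\br{d,-j_1,\ldots,-j_n}=\frac1d\,\p_0^{n-1}(f^d)
\end{equation}
for positive $j_1,\ldots,j_n$ with sum $d$.

The rules (\ref{rec}) and (\ref{onerow}) are the same for all $F$, and we
use them to define the universal constants. Take independent commuting
variables $x_s^{(r)}$, $s\geq1$, $r\geq0$, with the derivation
$(x_s^{(r)})'=x_s^{(r+1)}$. To each non-empty sequence with zero sum whose
positive entries come first, assign a polynomial $W$ by
\begin{equation}\label{W}
\begin{aligned}
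W(d,-j_1,\ldots,-j_n)&=\frac1d\,x_d^{(n-1)},\\
W(i,j,A)&=\sum_{\{B_1,\ldots,B_m\}}c_i(p_1,\ldots,p_m)
\prod_{a=1}^mW(p_a,B_a)',
\end{aligned}
\end{equation}
with the same summation as in (\ref{rec}). Define rational numbers $N$,
invariant under permutations of the columns, by
\begin{equation}\label{N}
\kappa(\Delta,\bar\Delta)\,W(\Delta,-\bar\Delta)
=\sum N_{(\Delta|\bar\Delta)}\sr x_{s_1}^{(r_1)}\ldots x_{s_m}^{(r_m)} .
\end{equation}

\begin{theorem}[\cite{NZ}, Theorem 2.1]\label{thm}
If $F$ is a symmetric formal solution of {\rm(\ref{eq1})--(\ref{eq3})} and
$f=\exp(\p_0^2F|_{t_0})$, then
\begin{equation}\label{series}
\begin{aligned}
F={}&F|_{t_0}+\sum_{i\geq1}if^it_i\bar t_i\\
&+\sum_{|\Delta|=|\bar\Delta|}\ \sum
N_{(\Delta|\bar\Delta)}\sr
\p_0^{r_1}(f^{s_1})\ldots\p_0^{r_m}(f^{s_m})\,t_\Delta\bar t_{\bar\Delta}.
\end{aligned}
\end{equation}
The inner sum runs over $m\geq1$ and positive integers $s_a,r_a$ with
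$\sum s_a=|\Delta|$ and $\sum r_a=\ell(\Delta)+\ell(\bar\Delta)-2>0$.
\end{theorem}

\begin{proof}
By (\ref{rec}) and (\ref{onerow}), the substitution
$x_s^{(r)}=\p_0^r(f^s)$ turns $W(A)$ into $\br{A}$. Insert this into
(\ref{taylor}). By Lemma \ref{main} the terms with
$|\Delta|\neq|\bar\Delta|$ vanish, and $\Delta=\bar\Delta=[i]$ contributes
$if^it_i\bar t_i$.

It remains to check the range of summation. We claim that if a sequence has
$n$ entries and its negative entries add up to $-d$, then each monomial of
its polynomial $W$ has $\sum s_a=d$ and $\sum r_a=n-2$, with all $r_a>0$
when $n>2$. This is clear for the first line of (\ref{W}). In the second
line the blocks share out $n-2$ entries, including all the negative ones.
By induction, the upper indices in each monomial of $W(p_a,B_a)'$ are
positive and add up to the length of $B_a$, while the lower indices add up
to minus the sum of the negative entries of $B_a$. The claim follows.
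\end{proof}

\subsection{Comparison with the constants of Natanzon and Zabrodin}

The constants in (\ref{series}) are defined differently in \cite{NZ}. We
denote them by $N^*$ and recall their definition; all indices in it are
positive integers. Let $P_{ij}(r_1,\ldots,r_k)$ count the decompositions
$r_a=i_a+j_a$ with $\sum i_a=i$ and $\sum j_a=j$. Put
\begin{equation}\label{T2}
T_{ij}(p_1,\ldots,p_m)=\sum_{k\geq1}\ \sum_{n_1+\ldots+n_k=m}
\frac{(-1)^{m+1}}{k\,n_1!\ldots n_k!}\,P_{ij}(r_1,\ldots,r_k),
\end{equation}
where $r_1,\ldots,r_k$ are the sums of consecutive groups of
$n_1,\ldots,n_k$ of the $p$'s. Next,
$T_{i_1i_2}\binom{s_1\ldots s_m}{l_1\ldots l_m}$ is
$T_{i_1i_2}(s_1,\ldots,s_m)$ if all $l_a=1$ and is zero otherwise. For
$k>2$,
\begin{multline}\label{Tk}
T_{i_1\ldots i_k}\two{s_1\ldots s_m}{l_1\ldots l_m}
=\sum_{1\leq a\leq b\leq m}
\frac{l!\;T_{s\,i_k}(s_a,\ldots,s_b)}{(l_a-1)!\ldots(l_b-1)!}\\
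\times T_{i_1\ldots i_{k-1}}
\begin{pmatrix}s_1\ldots s_{a-1}&s&s_{b+1}\ldots s_m\\
l_1\ldots l_{a-1}&l&l_{b+1}\ldots l_m\end{pmatrix},
\end{multline}
where $s=s_a+\ldots+s_b-i_k$ and $l=(l_a-1)+\ldots+(l_b-1)$ must be
positive. If both diagrams have at least two rows, then
\begin{equation}\label{Nstar}
N^*_{(\Delta|\bar\Delta)}\sr=
\frac{\kappa(\Delta,\bar\Delta)}{s_1\ldots s_m}\sum
T_\Delta\begin{pmatrix}s_1&\ldots&s_m\\
r_1-n_1+1&\ldots&r_m-n_m+1\end{pmatrix}.
\end{equation}
This sum runs over the distributions of the rows of $\bar\Delta$ into $m$
numbered groups of total lengths $s_1,\ldots,s_m$, and $n_a$ is the number
of rows in the $a$-th group. If one of the diagrams is $[d]$, the only
non-zero constant is $\kappa(\Delta,\bar\Delta)/d$, at $m=1$, $s_1=d$,
$r_1=\ell(\Delta)+\ell(\bar\Delta)-2$.

\begin{proposition}\label{same}
For $|\Delta|=|\bar\Delta|$ and $\ell(\Delta)+\ell(\bar\Delta)>2$, identity
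{\rm(\ref{N})} holds with $N^*$ in place of $N$. Hence $N$ is the average
of $N^*$ over permutations of the columns, and {\rm(\ref{series})} holds
with either set of constants.
\end{proposition}

\begin{proof}
If one diagram is a single row, this follows from (\ref{W}) as in
(\ref{onerow}). For the other cases we rewrite (\ref{T2})--(\ref{Nstar}) in
terms of polynomials and recognize the rules (\ref{W}).

Write $e^{-U(z)}=1+\sum_{r\geq1}h_rz^{-r}$. The fraction in (\ref{log}) is
$1-\sum_{a,b\geq1}h_{a+b}z^{-a}\xi^{-b}$, so
$$
Q_{ij}(u)=-\sum_{k\geq1}\frac1k\sum P_{ij}(r_1,\ldots,r_k)\,
h_{r_1}\ldots h_{r_k}=\sum T_{ij}(p_1,\ldots,p_m)\,u_{p_1}\ldots u_{p_m}.
$$
Take a second set of variables $y_s^{(l)}$, with $y_s=y_s^{(0)}$. Let
$\delta_j$ be the derivation that commutes with the prime and satisfies
$\delta_jy_i=Q_{ij}(y')$. Formula (\ref{Tk}) is the Leibniz expansion of
$\delta_{i_k}$ acting on one factor $y_s^{(l)}$ at a time, so
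$$
\sum T_{i_1\ldots i_k}\two{s_1\ldots s_m}{l_1\ldots l_m}
y_{s_1}^{(l_1)}\ldots y_{s_m}^{(l_m)}
=\delta_{i_k}\ldots\delta_{i_2}y_{i_1}.
$$
For a sequence $J$ of negative integers define a linear map $G\mapsto G_J$
by
$$
\bigl(y_{s_1}^{(l_1)}\ldots y_{s_m}^{(l_m)}\bigr)_J
=\sum_{\substack{J=J_1\sqcup\ldots\sqcup J_m\\ q(J_a)=-s_a}}\
\prod_{a=1}^m\frac{x_{s_a}^{(l_a+n_a-1)}}{s_a},
$$
where the subsequences $J_a$ are numbered and have lengths $n_a$. Extend
this to sequences whose positive entries come first by
$G_{j,A}=(\delta_jG)_A$ for $j>0$, and put $V(i,A)=(y_i)_A$. By
(\ref{Nstar}), the right-hand side of (\ref{N}) formed with $N^*$ is
$\kappa(\Delta,\bar\Delta)V(\Delta,-\bar\Delta)$.

We must show that $V=W$. The first rule in (\ref{W}) holds for $V$ by
definition. Further,
$$
(G')_A=(G_A)',\qquad (GH)_A=\sum_{A=B\sqcup C}G_BH_C,
$$
where $B$ and $C$ may be empty. Both identities are immediate when $A$ has
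no positive entries, and they persist when one is added because $\delta_j$
is a derivation commuting with the prime. Since $\delta_j$ raises the sum
of lower indices by $j$, we also have $(y_p)_B=0$ unless $p=-q(B)$.
Expanding $V(i,j,A)=\bigl(Q_{ij}(y')\bigr)_A$ with Lemma-Definition
\ref{ld} and these three facts gives the second rule in (\ref{W}).
\end{proof}

\subsection{Some coefficients in explicit form}

When $\Delta$ has two rows, one application of (\ref{rec}) followed by
(\ref{onerow}) gives a closed formula.

\begin{corollary}
If $i+j=|\bar\Delta|$, then
$$
\br{i,j,-\bar\Delta}=\sum c_i(p_1,\ldots,p_m)
\prod_{a=1}^m\frac{\p_0^{n_a}(f^{p_a})}{p_a},
$$
where the sum runs over the partitions of the set of rows of $\bar\Delta$,
and the $a$-th block consists of $n_a$ rows of total length $p_a$.
\end{corollary}

For instance, (\ref{c}) gives $c_i(k,l)=-\min\{i,j,k,l\}$ when
$i+j=k+l=d$. Hence
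$$
\br{i,j,-k,-l}=\frac{\p_0^2(f^d)}{d}
-\min\{i,j,k,l\}\,\frac{\p_0(f^k)\,\p_0(f^l)}{kl},
$$
which is the case treated in \cite[Section 2.2]{NZ}.

\section{Double Hurwitz numbers}

Let $H_0(\Delta|\bar\Delta)$ count the connected genus 0 coverings of the
sphere with ramification types $\Delta$ and $\bar\Delta$ over $0$ and
$\infty$ and with $\ell(\Delta)+\ell(\bar\Delta)-2$ further fixed simple
branch points. Each covering is weighted by the inverse order of its
automorphism group. By Okounkov's theorem \cite{O} and its dispersionless
limit \cite{T} (see \cite[Section 3.1]{NZ}), the series
$$
F=\frac{t_0^3}{6}+\sum_{|\Delta|=|\bar\Delta|>0}
\frac{\rho(\Delta)\rho(\bar\Delta)\,H_0(\Delta|\bar\Delta)}
{(\ell(\Delta)+\ell(\bar\Delta)-2)!}\,
e^{|\Delta|t_0}\,t_\Delta\bar t_{\bar\Delta}
$$
is a symmetric formal solution with $f=e^{t_0}$. Its brackets are
$\br{A}=h(A)\,e^{d(A)t_0}$, where $-d(A)$ is the sum of the negative
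entries of $A$ and
$$
h(\Delta,-\bar\Delta)=\frac{\sigma(\Delta)\sigma(\bar\Delta)}
{(\ell(\Delta)+\ell(\bar\Delta)-2)!}\,H_0(\Delta|\bar\Delta).
$$
So $\p_0$ multiplies $\br{A}$ by $d(A)$, and (\ref{rec}), (\ref{onerow})
become numerical.

\begin{corollary}\label{hurwitz}
The genus 0 double Hurwitz numbers are determined by
$h(d,-j_1,\ldots,-j_n)=d^{\,n-2}$ and
$$
h(i,j,A)=\sum_{\{B_1,\ldots,B_m\}}c_i(p_1,\ldots,p_m)
\prod_{a=1}^m d(B_a)\,h(p_a,B_a),
$$
with the same summation as in {\rm(\ref{rec})}.
\end{corollary}

For example, $h(2,1,-1,-1,-1)=9-6+1=4$ and $h(1,1,1,-1,-1,-1)=12-6=6$. This
gives the classical value $H_0([1,1,1]|[1,1,1])=4$.

The minus signs disappear if we differentiate (\ref{eq3}) instead of
(\ref{eq1}). To state the result we allow a zero entry in a bracket, with
$\nabla_0=\p_0$.

\begin{proposition}
Let $F$ be any symmetric formal solution. If $i,j\geq1$, $A$ is non-empty
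and $i-j+q(A)=0$, then
\begin{equation}\label{pos}
\br{i,-j,A}=\sum_{\{B_1,\ldots,B_m\}}k^{m-1}f^k
\prod_{a=1}^m\p_0\br{p_a,B_a}.
\end{equation}
Here $p_a=-q(B_a)$ may have any sign, $k=i-\sum_a\max(p_a,0)$, and the sum
runs over the partitions of $A$ with $k>0$.
\end{proposition}

\begin{proof}
Put $E=\p_0+D(z)+\bar D(\bar\xi)$. By (\ref{eq3}),
$$
D(z)\bar D(\bar\xi)F=\sum_{k\geq1}\frac{(z\bar\xi)^{-k}}{k}\,e^{k\p_0EF}.
$$
Apply $\nabla_A$ and set ${\bf t}=\bar{\bf t}=0$. The exponential becomes
the sum, over the partitions of $A$, of
$k^mf^k\prod_a\p_0E\nabla_{B_a}F|_{t_0}$. By Lemma \ref{main},
$$
E\nabla_{B_a}F|_{t_0}
=z^{-\max(p_a,0)}\,\bar\xi^{-\max(-p_a,0)}\,\br{p_a,B_a}.
$$
Now take the coefficient of $z^{-i}\bar\xi^{-j}$. The power of $z$ fixes
$k$, and the power of $\bar\xi$ is then correct because $\sum_ap_a=i-j$.
\end{proof}

\noindent
{\bf Remark.} A non-empty sequence of non-zero integers with zero sum has
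entries of both signs. Hence (\ref{pos}) and $\br{i,-i}=f^i/i$ also
determine all the brackets. For $f=e^{t_0}$ this computes the Hurwitz
numbers without subtractions. In the example above it gives
$h(1,1,1,-1,-1,-1)=4+1+1$.

\end{document}
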